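\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\add}{\operatorname{add}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Frobenius summands and crepant resolutions]{Frobenius summands do not suffice for noncommutative crepant resolutions of toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

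\begin{document}

\begin{abstract}
Every 3-dimensional Gorenstein toric singularity has a noncommutative crepant resolution made of rank one modules. We show that these modules cannot always be chosen among the summands of the Frobenius pushforward of the ring, and give an explicit lattice heptagon for which this fails. For polygons with more vertices, the high Frobenius pushforwards of any graded reflexive module fail as well. This follows from a logarithmic lower bound that holds for graded noncommutative crepant resolutions with summands of arbitrary rank. We prove it by extracting a point set of small discrepancy from the resolution and applying Schmidt's theorem on irregularities of distribution.
\end{abstract}
\maketitle

\section{Introduction}

A noncommutative crepant resolution (NCCR) of a normal Gorenstein domain $R$, as defined by Van den Bergh in \cite{vdb}, is an algebra $\End_R(T)$, with $T$ reflexive, that is Cohen-Macaulay and has finite global dimension. He conjectures that every Gorenstein toric ring has one \cite[Conjecture 3.7]{icm}. This is open in general (see \cite{HN} for a recent account), but in dimension three it is a theorem, and $T$ can then be taken to be a sum of modules of rank one \cite{broomhead,gulotta,IU,SVdB2}.

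There is a canonical place to look for $T$. The Frobenius pushforwards of a toric ring split into finitely many kinds of rank one modules, the \emph{conic} modules. The sum of all of them has an endomorphism ring of finite global dimension \cite{SVdB,FMS}. This ring is usually not Cohen-Macaulay, and one tries to repair that by discarding summands. The standard NCCRs of abelian quotient singularities \cite{TY}, of quasi-symmetric torus quotients \cite{SVdB} and of Gorenstein Segre products of polynomial rings \cite{HiNa} are all sums of conic modules. Malter \cite{malter} has recently studied when such a partial sum gives a resolution. The geometric counterpart is the method of Bondal \cite{bondal}, developed by Uehara \cite{uehara}, which looks for a tilting bundle inside the Frobenius pushforward of a line bundle.

The method is known to fail where there are too few modules of rank one. This happens for the 4-dimensional singularity of \v Spenko and Van den Bergh \cite{SVdB1} and for the Fano varieties of Efimov \cite{efimov}. For 3-dimensional Gorenstein singularities there is no such shortage, and one can ask whether Frobenius summands always suffice.

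In this paper we show that they do not. We prove the following.
\begin{itemize}
\item The toric ring of an explicit lattice heptagon has no NCCR made of conic modules (theorem \ref{heptagon}).
\item There are 3-dimensional Gorenstein toric rings over which no graded reflexive module, of any rank, contains an NCCR in its high Frobenius pushforwards (corollary \ref{nofrob}).
\end{itemize}
The second statement comes from a quantitative result. The filtrations that define a Frobenius summand jump within a bounded distance of an affine function on the polygon. We construct $n$-gons for which this distance is at least of order $\log n$ in every graded NCCR (theorem \ref{main}).

Our proof uses two facts that are known for rank one modules: the Cohen-Macaulay property is a condition on sign changes around the polygon \cite{perlingcm,bocklandt}, and the arrows of an NCCR have degree $0$ or $1$ at each vertex of the polygon \cite{bocklandt}. We extend both to arbitrary rank. Together they force an NCCR to round a family of growing real numbers to integers in a monotone way, and a theorem of Schmidt \cite{schmidt} limits how accurately this can be done. The nearest earlier result in spirit is due to Forsg\aa rd \cite{forsgard}, who found a polygon whose dimer models cannot be obtained from an arrangement of straight lines. That is a different linearity condition and we do not use it.

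The last section treats tilting bundles on crepant resolutions and singularities of higher dimension.

\section{Preliminaries}

\subsection{Noncommutative crepant resolutions}

We work over an algebraically closed field $\Bbbk$ of any characteristic. Modules are finitely generated, and \emph{Cohen-Macaulay} (CM) always means maximal Cohen-Macaulay. A nonzero reflexive module $T$ \emph{gives an NCCR} if $\End_R(T)$ is CM and has finite global dimension. We write $\add N$ for the class of direct summands of finite sums of copies of $N$.

\subsection{Toric threefolds}

Let $P\subset\R^2$ be a convex lattice polygon with vertices $v_1,\dots,v_n$ in clockwise order, indexed modulo $n$. Let $M\cong\Z^3$ be the group of affine functions on $\R^2$ with integer coefficients. It has a basis $x,y,1$. The ring
\[
R=R_P:=\operatorname{Span}_\Bbbk\{\chi^m \mid m\in M,\ m\ge 0\text{ on }P\}
\]
is a normal Gorenstein domain of dimension $3$. It is graded by $M$, and its graded canonical module is $\chi^1R$. We denote the maximal graded ideal by $\fm$. \emph{Graded} will always mean $M$-graded.

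Graded reflexive modules are described by linear algebra. Take a finite dimensional vector space $E$ and, for each vertex $v_i$, an increasing filtration $(E_i(l))_{l\in\Z}$ that is $0$ for $l\ll0$ and $E$ for $l\gg 0$. Put
\[
U=\bigoplus_{m\in M}\Big(\bigcap_{i=1}^n E_i(m(v_i))\Big)\chi^m .
\]

\begin{theorem}[Klyachko \cite{klyachko}, Perling \cite{perling}]
This construction is an equivalence from the category of vector spaces with $n$ such filtrations to the category of graded reflexive $R$-modules with homomorphisms of degree zero. The rank of $U$ is $\dim E$.
\end{theorem}

The \emph{jumps} of $U$ at $v_i$ are the integers $b$ with $E_i(b)\neq E_i(b-1)$, counted with multiplicity $\dim E_i(b)/E_i(b-1)$. Any two filtrations have a common adapted basis. Fix one for each edge $v_iv_{i+1}$. A vector in this basis enters the filtration $E_i$ at some level $b$ and the filtration $E_{i+1}$ at some level $b'$. The differences $b'-b$ are called the \emph{steps} of $U$ along the edge. Counted with multiplicity, they do not depend on the basis.

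We will use the following immediate consequences.
\begin{itemize}
\item[J1] The jumps of $\chi^mU$ at $v$ are those of $U$ increased by $m(v)$. The jumps of a graded summand of $U$ are among those of $U$.
\item[J2] The module $\Hom_R(U,U')$ corresponds to $\Hom_\Bbbk(E,E')$, where level $l$ of the $i$th filtration consists of the maps that send each $E_i(j)$ into $E'_i(j+l)$. Its jumps at a vertex are the differences $b'-b$ over all pairs of a jump $b$ of $U$ and a jump $b'$ of $U'$. The same holds for its steps along an edge.
\item[J3] If there is a nonzero homomorphism $U\to U'$ of degree zero, then at each vertex some jump of $U'$ is at most some jump of $U$.
\end{itemize}

A module of rank one has a single jump $b_i$ at each vertex, and we denote it by $T(b)$. An NCCR is \emph{graded} if $T$ is graded, and \emph{toric} if $T$ is a sum of modules $T(b)$.

\begin{theorem}[Broomhead, Gulotta, Ishii-Ueda \cite{broomhead,gulotta,IU}]\label{exist}
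For every lattice polygon $P$ the ring $R_P$ has a toric NCCR.
\end{theorem}

\subsection{Frobenius pushforwards}

For an integer $q\ge1$ let $F_q:R\to R$ be the homomorphism $\chi^m\mapsto\chi^{qm}$. If $q$ is a power of the characteristic, this is the Frobenius morphism up to an automorphism of $\Bbbk$.

Let $N$ be a graded reflexive module with filtrations $E_i$. Then
\[
F_{q*}N=\bigoplus_a N^{(a)},\qquad N^{(a)}_m:=N_{a+qm},
\]
where $a$ runs through representatives of $M/qM$. The $i$th filtration of $N^{(a)}$ is $l\mapsto E_i(a(v_i)+ql)$. So its jumps at $v$ are the numbers
\begin{equation}\label{frobjumps}
\Big\lceil \frac{b-a(v)}{q}\Big\rceil\qquad\text{with $b$ a jump of $N$ at $v$.}
\end{equation}

The module $T(b)$ is called \emph{conic} if there is a real affine function $u$ such that $b_i=\lceil u(v_i)\rceil$ for all $i$. By \eqref{frobjumps}, $F_{q*}R$ is a sum of conic modules. Every conic module occurs in it for a suitable $q$ \cite{BG,FMS}.

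\subsection{Irregularities of distribution}

\begin{theorem}[Schmidt \cite{schmidt}, see also {\cite[Chapter 6]{matousek}}]\label{schmidt}
There is a constant $c_0>0$ such that for any $Z\geq 1$ points $p_1,\dots,p_Z$ in $[0,1)^2$, not necessarily distinct,
\[
\sup_{0\le \xi,\eta\le1}\Big|\#\{j\mid p_j\in[0,\xi)\times[0,\eta)\}-Z\xi\eta\Big|\ \ge\ c_0\log Z .
\]
\end{theorem}

The left hand side is called the \emph{discrepancy} of the points.

\section{NCCRs among Frobenius summands}

We are interested in the following refinements of theorem \ref{exist}.

\begin{question}\label{question}
Does every $R_P$ have an NCCR given by a sum of conic modules? If not, is there at least a graded reflexive module $N$ such that, for arbitrarily large $q$, some member of $\add F_{q*}N$ gives an NCCR?
\end{question}

It is enough to look at graded summands.

\begin{lemma}\label{graded}
Let $N$ be a graded reflexive module. If a member of $\add N$ gives an NCCR, then so does a graded summand of $N$.
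\end{lemma}
\begin{proof}
Write $N$ as a sum of graded indecomposable modules $N_j$. The homogeneous nonunits of $\End_R(N_j)$ span an ideal that has quotient $\Bbbk$ and is nilpotent modulo $\fm$. Hence the $\fm$-adic completion $\hat N_j$ has a local endomorphism ring.

Let $T\in\add N$ give an NCCR. By the Krull-Schmidt theorem there is a sum $T'$ of some of the $N_j$ with $\add\hat T=\add\hat T'$. The completions of $\End_R(T')$ and $\End_R(T)$ are Morita equivalent, so the former is CM and has finite global dimension. For a graded module-finite $R$-algebra both properties can be tested at $\fm$.
\end{proof}

Formula \eqref{frobjumps} shows that the jumps of a Frobenius summand are close to the values of an affine function. We now measure this.

\begin{definition}\label{deviation}
Let $T=T_1\oplus\dots\oplus T_r$ be a sum of graded indecomposable reflexive modules. We say that $T$ has \emph{deviation at most $K$} if there are a real function $\delta$ on the vertices of $P$ and real affine functions $u_1,\dots,u_r$ such that
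\[
|b-\delta(v)-u_j(v)|\le K
\]
for each $j$, each vertex $v$ and each jump $b$ of $T_j$ at $v$. We call $u_j$ the \emph{center} of $T_j$.
\end{definition}

The function $\delta$ is arbitrary, but it is the same for all summands. It makes the deviation invariant under twisting $T$ by a module of rank one.

The \emph{spread} of a graded reflexive module is the largest difference between two of its jumps at the same vertex. In rank one the spread is zero.

\begin{lemma}\label{frobdev}
If $q$ is at least the spread of $N$, then every graded summand of $F_{q*}N$ has deviation at most $1$.
\end{lemma}
\begin{proof}
Let $q\delta(v)$ be the smallest jump of $N$ at $v$. By \eqref{frobjumps} the jumps of $N^{(a)}$ at $v$ lie in $\delta(v)-a(v)/q+[0,2)$. Give all summands of $N^{(a)}$ the center $1-a/q$.
\end{proof}

For $k\ge1$ put $L=2k(2k+1)$, and let $P_k$ be the polygon with the $k+3$ vertices
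\[
(0,0),\qquad w_i=\Big(ki+\tfrac{i(i+1)}2,\ L-i^2\Big)\quad(0\le i\le k),\qquad (L,0).
\]
We have $w_i-w_{i-1}=(k+i,1-2i)$. The slopes of these edges decrease strictly and lie in $(-1,0)$, while the edge from $w_k$ to $(L,0)$ has slope less than $-1$. So the points are indeed the vertices of a convex polygon, in clockwise order.

\begin{theorem}\label{main}
There is a constant $c>0$ with the following property. If a graded module of deviation at most $K$, where $K\ge1$, gives an NCCR of $R_{P_k}$, then
\[
K\ge c\log k .
\]
\end{theorem}

The proof is given in section \ref{bound}, after two sections of preparation. With lemmas \ref{graded} and \ref{frobdev} the theorem answers both parts of question \ref{question} in the negative.

\begin{corollary}\label{nofrob}
Suppose that $c\log k>1$. Let $N$ be any graded reflexive $R_{P_k}$-module and let $q$ be at least its spread. Then no member of $\add F_{q*}N$ gives an NCCR. If $N$ has rank one, this holds for every $q\geq 1$.
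\end{corollary}

\begin{remark}
In higher rank some condition on $q$ is needed: by theorem \ref{exist} we could take $q=1$ and a module $N$ that gives an NCCR itself.
\end{remark}

\section{Graded Cohen-Macaulay modules of arbitrary rank}

Let $U$ be a graded reflexive module. Consider a vector in the adapted basis of an edge $v_iv_{i+1}$, with jumps $b$ at $v_i$ and $b'$ at $v_{i+1}$. It is an \emph{upward crossing} of the level $l\in\Z$ if $b\le l<b'$, and a \emph{downward crossing} if $b'\le l<b$.

In rank one, the next lemma says that the vertices with $b_i\le l$ are consecutive. This is the criterion of Perling \cite{perlingcm} and Bocklandt \cite{bocklandt}, and our proof uses the same complex.

\begin{lemma}\label{crossing}
If $U$ is CM of rank $r$, then each level has at most $r$ upward crossings, counted over all edges of $P$.
\end{lemma}
\begin{proof}
The local cohomology $H^\bullet_\fm(U)$ is computed by the complex of localizations of $U$ along the faces of the cone defining $R$ \cite[Chapter 6]{BH}. Put $W_i=E_i(l)$. In the degree given by the constant function $l$, this complex is
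\[
0\to\bigcap_i W_i\to\bigoplus_i (W_i\cap W_{i+1})\to\bigoplus_i W_i\to E\to0 .
\]
As $U$ is CM, it is exact except possibly at $E$. Therefore
\[
\sum_i\big(\dim W_i-\dim (W_i\cap W_{i+1})\big)=\dim\sum_iW_i-\dim\bigcap_iW_i\le r .
\]
The $i$th term on the left is the number of upward crossings on the edge $v_iv_{i+1}$.
\end{proof}

We need two consequences. The first says that the average steps of a module with CM endomorphism ring are nearly integers, with a total error that does not depend on the number of edges. For an edge $e$, let $\bar s_e(U)$ be the average of the steps of $U$ along $e$, and let $s_e(U)\in\Z$ be one of those steps that is nearest to $\bar s_e(U)$.

\begin{corollary}\label{nearinteger}
Suppose that $\End_R(U)$ is CM and that $U$ has spread at most $2K$. Then
\[
\sum_e|s_e(U)-\bar s_e(U)|\le 8K .
\]
\end{corollary}
\begin{proof}
Let $s_{e,1},\dots,s_{e,r}$ be the steps of $U$ along $e$. By J2 the module $\End_R(U)$ has rank $r^2$, its steps are the $s_{e,\alpha}-s_{e,\beta}$, and all its jumps lie in $[-2K,2K]$. So at most $4K$ levels have a crossing. A basis vector with step $d>0$ is an upward crossing of exactly $d$ levels. Summing lemma \ref{crossing} over the levels gives
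\[
\sum_e\sum_{\alpha,\beta}|s_{e,\alpha}-s_{e,\beta}|=2\sum_e\sum_{\alpha,\beta}\max(s_{e,\alpha}-s_{e,\beta},0)\le 8Kr^2 .
\]
On the other hand
\[
|s_e(U)-\bar s_e(U)|\le\frac1r\sum_\alpha|s_{e,\alpha}-\bar s_e(U)|\le\frac1{r^2}\sum_{\alpha,\beta}|s_{e,\alpha}-s_{e,\beta}| .\qedhere
\]
\end{proof}

The second says that on the way from a vertex with low jumps to a vertex with high jumps, a CM module never steps down at an intermediate level.

\begin{corollary}\label{nodown}
Let $U$ be CM and let $v_p,v_{p+1},\dots,v_{p'}$ be distinct consecutive vertices. Suppose that all jumps at $v_p$ are at most $\alpha$ and all jumps at $v_{p'}$ are at least $\beta$. If $e$ is an edge of this path and all jumps at both ends of $e$ lie in $[\alpha,\beta]$, then all steps along $e$ are nonnegative.
\end{corollary}
\begin{proof}
A negative step along $e$ gives a downward crossing of a level $l$ with $\alpha\le l<\beta$. For this level $E_p(l)=E$ and $E_{p'}(l)=0$. On the edge $v_iv_{i+1}$, the number of upward crossings minus the number of downward crossings is $\dim E_i(l)-\dim E_{i+1}(l)$. Along the path these differences add up to $\dim E$. There are therefore at least $\dim E+1$ upward crossings, which contradicts lemma \ref{crossing}.
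\end{proof}

\section{Paths in a graded NCCR}\label{paths}

In this section $T$ is a graded module of deviation at most $K$, with $K\ge1$, and $\Lambda=\End_R(T)$ is an NCCR. We may assume that no two of its indecomposable summands $T_j$ are isomorphic up to a shift of the grading. Put
\[
\cT=\{\chi^mT_j\mid m\in M,\ 1\le j\le r\}.
\]
Fix $\delta$ and the centers $u_j$. We give $U=\chi^mT_j$ the center $u_U=u_j+m$, so that by J1 its jumps are within $K$ of $\delta+u_U$. For all $U,U'\in\cT$ the module $\Hom_R(U,U')$ is CM.

A \emph{map} will be a homomorphism of degree zero. By J3,
\begin{equation}\label{order}
\text{if there is a nonzero map $U\to U'$, then $u_{U'}\le u_U+2K$ on $P$.}
\end{equation}

\subsection{Arrows are short}

For $U\in\cT$ let $S_U$ be the graded simple top of the projective $\Lambda$-module $\Hom_R(T,U)$. Its minimal graded projective resolution is obtained by applying $\Hom_R(T,-)$ to a complex
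\[
\dots\to X_2\to X_1\to U
\]
whose terms are finite sums of members of $\cT$. The components $V\to U$ of the last map, with $V\in\cT$, will be called \emph{arrows}. Arrows are nonzero and not invertible. Every noninvertible map from a member of $\cT$ to $U$ factors through $X_1$.

\begin{lemma}\label{short}
If $V\to U$ is an arrow, then $|u_V-u_U|\le5K$ on $P$.
\end{lemma}
\begin{proof}
We use the standard self-duality of the resolution (see \cite{IR}). After a shift we can assume that $U$ is one of the $T_j$, so $S_U$ is one-dimensional and sits in degree $0$.

The trace pairing gives a homomorphism of graded bimodules $\Lambda\to\Hom_R(\Lambda,R)$. It is an isomorphism, because both sides are reflexive and $T$ is locally free in codimension one. Since $\Lambda$ is CM and $R$ is Gorenstein, it follows that
\[
\Ext^i_\Lambda(S_U,\Lambda)\cong\Ext^i_R(S_U,R).
\]
This vanishes for $i\ne3$. The canonical module is $\chi^1R$, so for $i=3$ we get the simple module dual to $S_U$, placed in degree $-1\in M$.

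As $S_U$ has finite projective dimension, its minimal resolution has length $3$, and the dual complex
\[
0\to\Hom_R(U,T)\to\Hom_R(X_1,T)\to\Hom_R(X_2,T)\to\Hom_R(X_3,T)
\]
is a minimal resolution of that simple module. Comparing projective covers gives $X_3\cong\chi^1U$. By minimality, none of the three differentials vanishes on a nonzero direct summand of its source. Hence $X_2$ has a summand $W\in\cT$ with a nonzero map $W\to V$, and there is a nonzero map $\chi^1U\to W$. Now \eqref{order} gives
\[
u_U-2K\le u_V\le u_W+2K\le u_U+1+4K .\qedhere
\]
\end{proof}

\begin{lemma}\label{chain}
Let $U\in\cT$ and let $m\in M$ be nonnegative on $P$. Then there is a path of arrows from $\chi^mU$ to $U$ on which every module $V$ satisfies
\[
-2K\le u_V-u_U\le m+2K\quad\text{on $P$.}
\]
\end{lemma}
\begin{proof}
If the inclusion $\chi^mU\to U$ is not invertible, it factors through $X_1$. So there is a nonzero composite $\chi^mU\to V\to U$ in which the second map is an arrow. If $\chi^mU\to V$ is not invertible, factor it in the same way and keep a term for which the composite to $U$ is nonzero. Continue like this.

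The graded radical of $\Lambda$ is nilpotent modulo $\fm\Lambda$, so its high powers vanish in any given degree. The process therefore stops, and we obtain a path of arrows from $\chi^mU$ to $U$ with nonzero composite. For $V$ on this path, apply \eqref{order} to the nonzero maps $\chi^mU\to V$ and $V\to U$.
\end{proof}

\subsection{Triangles with a rounded corner}

\begin{definition}
A \emph{rounded triangle} is a lattice polygon $P\subset[0,L]^2$ whose vertices in clockwise order are
\[
(0,0),\quad w_0=(0,L),\quad w_1,\ \dots,\ w_k,\quad (L,0),
\]
and for which the function $h=(2x+y)/L$ satisfies $1\le h(w_i)\le\frac32$ for all $i$.
\end{definition}

For the rest of the section $P$ is a rounded triangle. For an affine function $g$ we put
\[
\|g\|=\max\big(|g(0,0)|,\ |g(L,0)|,\ |g(0,L)|\big).
\]
Then $|g|\le3\|g\|$ on $[0,L]^2$, and both partial derivatives of $g$ are at most $2\|g\|/L$ in absolute value.

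The two long edges on the axes keep the paths of lemma \ref{chain} close to a straight line. This lets us move the center wherever we want.

\begin{lemma}\label{dense}
For every real affine function $u$ there is a $U\in\cT$ with $\|u_U-u\|\le7K$.
\end{lemma}
\begin{proof}
We first show that for $U\in\cT$ and $t\ge0$ there is a $V\in\cT$ with
\[
\|u_V-u_U-ty/L\|\le3K .
\]
Choose an integer $a\geq t/L$ and apply lemma \ref{chain} to $m=ay$. This function vanishes at $(0,0)$ and $(L,0)$, so at these two points $|u_V-u_U|\le2K$ for every $V$ on the path. At $(0,L)$ the value of $u_V-u_U$ goes from $aL$ to $0$, and by lemma \ref{short} it changes by at most $5K$ along each arrow. So for some $V$ it is within $3K$ of $t$. The same argument works with $x$ in place of $y$.

By shifting a summand of $T$ we can find $U\in\cT$ such that
\[
u-u_U=sx/L+ty/L+d\qquad\text{with $s,t\ge0$ and $0\le d<1$.}
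\]
Moving first in the $x$-direction and then in the $y$-direction, we reach a module whose center differs from $u$ by at most $6K+1\le7K$ in norm.
\end{proof}

For every $t\ge0$ we now fix a module $U_t\in\cT$ whose center $u_t$ satisfies $\|u_t-th\|\le7K$. Then $|u_t-th|\le21K$ on $P$, so
\begin{equation}\label{jumpsUt}
|b-\delta(v)-th(v)|\le22K\qquad\text{for every jump $b$ of $U_t$ at $v$.}
\end{equation}
For $1\le i\le k$ let $s_i(t)$ be the integer $s_e(U_t)$ for the edge $e=w_{i-1}w_i$.

\begin{theorem}\label{rounding}
The integers $s_i(t)$ have the following properties.
\begin{enumerate}
\item If $t'-t\ge176K$, then $s_i(t')\ge s_i(t)$ for all $i$.
\item For all $t\ge0$ and $0\le i\le k$,
\[
\Big|\sum_{l=1}^i\big(s_l(t)-s_l(0)\big)-t\big(h(w_i)-1\big)\Big|\le104K .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Put $\tau=t'-t$. By J2 and \eqref{jumpsUt}, the jumps of the CM module $\Hom_R(U_t,U_{t'})$ at $v$ are within $44K$ of $\tau h(v)$. At $(0,0)$ they are at most $\alpha=44K$, and at $(L,0)$ they are at least $\beta=2\tau-44K$. At each $w_i$ they lie in
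\[
[\tau-44K,\ \tfrac32\tau+44K],
\]
which is contained in $[\alpha,\beta]$ because $\tau\ge176K$. By corollary \ref{nodown} the steps of $\Hom_R(U_t,U_{t'})$ along $w_{i-1}w_i$ are nonnegative. By J2 this means that, along this edge, every step of $U_{t'}$ is at least every step of $U_t$.

(2) The average steps of $U_t$ along the edges from $w_0$ to $w_i$ add up to the average jump at $w_i$ minus the average jump at $w_0$. By \eqref{jumpsUt} this is within $44K$ of
\[
\delta(w_i)-\delta(w_0)+t\big(h(w_i)-1\big).
\]
The spread of $U_t$ is at most $2K$. So by corollary \ref{nearinteger} the sum $\sum_{l\le i}s_l(t)$ is within $52K$ of the same number. Subtracting this estimate for $U_0$ from the one for $U_t$ removes $\delta$.
\end{proof}

\section{The lower bound}\label{bound}

\begin{proof}[Proof of theorem \ref{main}]
The polygon $P_k$ lies in $[0,L]^2$ and has $h(w_i)=1+\frac i{2k}$, so it is a rounded triangle. If $K>k/208$ then $K>\frac1{208}\log k$. We can therefore assume that $K\le k/208$, and in particular $k\ge208$.

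Put
\[
J=\Big\lceil\frac k{88K}\Big\rceil,\qquad A=88KJ,\qquad t_j=176Kj\quad(0\le j\le J).
\]
Then $k\le A<k+88K$. By theorem \ref{rounding}(1) the integers
\[
n_{ij}=s_i(t_j)-s_i(t_{j-1})\qquad(1\le i\le k,\ 1\le j\le J)
\]
are nonnegative. Divide the unit square into $k\times J$ equal rectangles, and put $n_{ij}$ points at the midpoint of the rectangle in position $(i,j)$.

The number of points in $[0,\frac ik)\times[0,\frac jJ)$ is
\[
Z_{ij}=\sum_{l=1}^i\big(s_l(t_j)-s_l(0)\big).
\]
Since $t_j(h(w_i)-1)=A\frac{ij}{kJ}$, theorem \ref{rounding}(2) says that
\[
\Big|Z_{ij}-A\frac{ij}{kJ}\Big|\le104K .
\]
In particular the total number of points $Z=Z_{kJ}$ satisfies $|Z-A|\le104K$. It follows that
\[
\Big|Z_{ij}-Z\frac{ij}{kJ}\Big|\le208K,\qquad \frac k2\le Z\le2k,\qquad \frac ZJ\le192K .
\]

An arbitrary box $[0,\xi)\times[0,\eta)$ lies between two boxes of the grid whose areas differ by at most $\frac1k+\frac1J$. Hence the discrepancy of our points is at most
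\[
208K+\frac Zk+\frac ZJ\le402K .
\]
Theorem \ref{schmidt} now gives
\[
402K\ge c_0\log\frac k2\ge\frac{c_0}2\log k .
\]
So we can take $c=\min(c_0/804,\,1/208)$.
\end{proof}

\section{An example with seven vertices}

Theorem \ref{main} only excludes conic modules when the number of vertices is very large. For conic modules, however, the rounding errors lie in an interval of length $1$, and this already conflicts with monotonicity on four edges.

\begin{theorem}\label{heptagon}
Let $L=10^7$ and let $P$ be the heptagon with vertices
\begin{gather*}
(0,0),\quad(0,L),\quad(9,L),\quad(3610,L-2),\\
(3617,L-4),\quad(3625,L-8),\quad(L,0).
\end{gather*}
No direct sum of conic modules gives an NCCR of $R_P$.
\end{theorem}
\begin{proof}
The edges between $w_0,\dots,w_4$ are
\[
(9,0),\quad(3601,-2),\quad(7,-2),\quad(8,-4).
\]
Their slopes decrease strictly, and the next edge has slope less than $-1$. Along these four edges $Lh$ increases by $18$, $7200$, $12$ and $12$. So $P$ is a rounded triangle with $k=4$.

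Suppose that a sum of conic modules gives an NCCR. We apply section \ref{paths} with $K=1$ and $\delta=0$, choosing the centers so that the jump of each $U\in\cT$ at $v$ is $\lceil u_U(v)\rceil$. Consider the times
\[
t_j=L\Big(\frac1{36}+\frac{2j+1}{86400}\Big),\qquad j=0,\dots,23 .
\]
Consecutive times differ by $L/43200>176$. By theorem \ref{rounding}(1), each of the four steps $s_i(t_j)$ is a nondecreasing function of $j$.

Define $\gamma_0(j)=0$, and let the differences $\gamma_i(j)-\gamma_{i-1}(j)$ for $i=1,\dots,4$ be
\[
\frac12,\qquad200+\frac{2j+1}{12},\qquad\frac13,\qquad\frac13 .
\]
For any $i$ and $l$, the number $u_{t_j}(w_i)-u_{t_j}(w_l)$ differs from $\gamma_i(j)-\gamma_l(j)$ by at most
\[
\frac{(18+12+12)\cdot47}{86400}+\frac{14\,(3625+8)}{L}<\frac1{12}.
\]
Here the first term compares $t_jh$ with $\gamma$, and the second comes from $\|u_{t_j}-t_jh\|\le7$.

Let $b_i(j)$ be the jump of $U_{t_j}$ at $w_i$, and put $\epsilon_i(j)=b_i(j)-\gamma_i(j)$. All numbers $b_i(j)-u_{t_j}(w_i)$ lie in $[0,1)$, so $|\epsilon_i(j)-\epsilon_l(j)|<\frac{13}{12}$. These differences are multiples of $\frac1{12}$, and hence
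\begin{equation}\label{span}
|\epsilon_i(j)-\epsilon_l(j)|\le1 .
\end{equation}

It follows that $s_1,s_3,s_4$ only take the values $0$ and $1$ at the times $t_j$. Each of them therefore changes at most once. Split $\{0,\dots,23\}$ into four blocks of six consecutive integers. On one of these blocks all three steps are constant, and from now on $j$ runs through that block.

The difference $\epsilon_1-\epsilon_0$ is now constant and equal to $\pm\frac12$. The differences between $\epsilon_2,\epsilon_3,\epsilon_4$ are constant too, and they are nonzero multiples of $\frac13$. So the largest of these three numbers exceeds the smallest by at least $\frac23$.

Let $\epsilon_\lambda$ be the smaller of $\epsilon_0,\epsilon_1$, and let $\epsilon_\rho$ be the smallest of $\epsilon_2,\epsilon_3,\epsilon_4$. The indices $\lambda$ and $\rho$ do not depend on $j$. For $z_j=\epsilon_\rho(j)-\epsilon_\lambda(j)$, inequality \eqref{span} gives $z_j+\frac23\le1$ and $\frac12-z_j\le1$. In other words
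\[
-\tfrac12\le z_j\le\tfrac13 .
\]
Modulo $\Z$, the number $z_j$ is $-\frac{2j+1}{12}$ plus a fixed multiple of $\frac16$. So on our block it runs through all odd multiples of $\frac1{12}$ modulo $\Z$, and one of these is $\frac5{12}$. But $\frac5{12}+\Z$ does not meet $[-\frac12,\frac13]$. This is a contradiction.
\end{proof}

\begin{remark}
By theorem \ref{exist} this ring does have toric NCCRs. Twisting by a module of rank one, we can make any chosen summand of such an NCCR equal to $R$, and then all summands are CM. Theorem \ref{heptagon} says that, whichever NCCR and summand we choose, one of these CM modules is not conic.
\end{remark}

\section{Extensions}

In this section $k$ is fixed and $c\log k>1$.

\subsection{Tilting bundles}

The maps $F_q$ are defined on every toric variety. Corollary \ref{nofrob} shows that Bondal's method fails on some smooth toric Calabi-Yau threefolds, whichever equivariant bundle one starts from.

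\begin{corollary}
Let $X\to\Spec R_{P_k}$ be a projective toric crepant resolution and let $\cN$ be an equivariant vector bundle on $X$. For all large $q$, no member of $\add F_{q*}\cN$ is a tilting bundle. If $\cN$ is a line bundle, this holds for every $q$.
\end{corollary}
\begin{proof}
Let $X^\circ$ be the union of the torus orbits of codimension at most one in $\Spec R_{P_k}$. The resolution is an isomorphism over $X^\circ$, and $F_q^{-1}(X^\circ)=X^\circ$. The module $N=\Gamma(X^\circ,\cN)$ is graded and reflexive.

If $\cG\in\add F_{q*}\cN$, then $T=\Gamma(X^\circ,\cG)$ lies in $\add F_{q*}N$. The endomorphism ring of a tilting bundle on a projective crepant resolution is an NCCR \cite{IW}. So if $\cG$ were tilting, $\End_X(\cG)$ would be reflexive, hence equal to $\End_R(T)$, and $T$ would give an NCCR. Once $q$ is at least the spread of $N$, this contradicts corollary \ref{nofrob}.
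\end{proof}

\subsection{Higher dimensions}

The ring $R_Q$ and the maps $F_q$ are defined in the same way for a lattice polytope $Q$ of any dimension.

\begin{corollary}
Suppose that $P_k$ is a face of $Q$, and let $N$ be a graded reflexive $R_Q$-module. For all large $q$, no member of $\add F_{q*}N$ gives an NCCR of $R_Q$.
\end{corollary}
\begin{proof}
Lemma \ref{graded} holds for $R_Q$ with the same proof, so we only need to consider graded summands. Invert the monomials $\chi^m\in R_Q$ for which $m$ vanishes on the face. The result is a Laurent polynomial ring over $R_{P_k}$, and its graded modules are extended from graded $R_{P_k}$-modules. Let $N'$ be the module obtained from $N$ in this way. A graded summand of $F_{q*}N$ that gives an NCCR of $R_Q$ yields a member of $\add F_{q*}N'$ that gives an NCCR of $R_{P_k}$. Now apply corollary \ref{nofrob}.
\end{proof}

These results do not decide Van den Bergh's existence conjecture. They show that a proof of it cannot select its modules from high Frobenius pushforwards, or from any other graded family of uniformly bounded deviation.

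We do not know whether seven is the smallest possible number of vertices in theorem \ref{heptagon}, or whether $\log k$ is the true order of growth in theorem \ref{main}.

\end{document}
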